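\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LD}{\mathcal{L}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Eval}{Eval}
\DeclareMathOperator{\Member}{Member}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Arithmetic in locally dense groups]{Arithmetic in locally dense groups
of homeomorphisms of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GG$ be a locally approximating group of homeomorphisms of a compact
connected manifold $M$, assumed to be component-selecting if $\dim M=1$.
Koberda and de la Nuez Gonz\'alez proved that $\GG$ interprets standard
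arithmetic, uniformly and without parameters. We give a short proof, in which
the group only has to move finitely many points at a time. The theorem
therefore extends to groups that are locally dense in the sense of Rubin, and
to noncompact manifolds. The same method defines word evaluation and
membership in finitely generated subgroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $M$ be a connected topological manifold of positive dimension, with or
without boundary, and let $\GG\leq\Homeo(M)$. If $U\subseteq M$ is open, then
$\GG[U]$ denotes the subgroup of elements that are the identity off $U$.

Koberda and de la Nuez Gonz\'alez \cite{KdlN} call $\GG$ \emph{locally
approximating} when $\GG[U]$ is dense in $\Homeo(M)[U]$, for the compact-open
topology, whenever $U$ has compact closure inside an interior chart. (They
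also impose a condition at $\partial M$, which we will not need.) We work with
a weaker hypothesis, due to Rubin. The group is \emph{locally dense} if, for
each open $U\subseteq\Int M$ and each $p\in U$, the closure of $\GG[U]\cdot p$
is a neighborhood of $p$. A locally approximating group is locally dense,
because $\Homeo(M)[B]$ is transitive on any small open coordinate ball $B$.

Our aim is a short proof of the main theorem of \cite{KdlN}, which finds the
standard natural numbers in the first-order theory of such a group.

\subsection{Arithmetic and word evaluation}
The \emph{extended support} of $g\in\GG$ is the regular open set
\[
 \supp^e g=\Int\cl\{x\in M:g(x)\neq x\},
\]
and $\DD$ is the set of all extended supports. As in \cite{KdlN}, the action
is \emph{component-selecting} if, given $V\in\DD$ and any set of components of
$V$, some member of $\DD$ contained in $V$ meets these components and no
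others. Let $\LD$ be the class of locally dense actions which either have
$\dim M\geq2$ or are component-selecting.

\begin{thm}\label{thm:arith}
There is one parameter-free interpretation in the language of groups which,
for every action in $\LD$, produces in $\GG$ a structure isomorphic to the
standard $(\N,0,1,+,\times,\leq)$. Its formulae do not depend on $\GG$, on
$M$, or on $\dim M$.
\end{thm}

We identify the interpreted structure with $\N$, and use its elements to code
group words in the usual way.

\begin{thm}\label{thm:member}
For each $r\geq1$, the relations
\[
 h=w(g_1,\ldots,g_r),\qquad h\in\langle g_1,\ldots,g_r\rangle,
 \qquad f^n(U)=V
\]
are definable without parameters, uniformly over $\LD$. Here
$f,h,g_1,\ldots,g_r\in\GG$, $U,V\in\DD$, $n\in\N$, and $w$ is a coded word in
$r$ letters and their inverses.
\end{thm}

For compact $M$ and locally approximating $\GG$, these are Theorems 1.1 and
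1.2 of \cite{KdlN}. The class $\LD$ is larger. For instance, in dimension at
least two it contains the groups of compactly supported volume-preserving or
Hamiltonian diffeomorphisms, which cannot compress a ball and so are not
locally approximating. The extra hypothesis in dimension one cannot be
dropped, by \cite[Theorem 1.7]{KdlN}. We do not treat the action rigidity
results of that paper.

\subsection{Earlier work and the method of proof}
Arithmetic was interpreted in Thompson's group $F$ by Bardakov and Tolstykh
\cite{BT}, and in related groups by Alt{\i}nel and Muranov \cite{AM}; see also
Lasserre \cite{Lasserre}. Kim, Koberda and de la Nuez Gonz\'alez
\cite{KKdlN1,KKdlN2} treated full groups of homeomorphisms and
diffeomorphisms, including volume-preserving ones. They represent a number by
a regular open set with that many components.

We keep this idea in the form it takes in \cite[Section 3.3]{KdlN}. One counts
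the components of a support that meet a second support, compares two counts by
means of a group element, and multiplies by counting fibers. The main
difficulty is to say in first-order terms that a count is finite. In
\cite{KdlN} this is done by defining containment in a collared ball, covering
part of the complement of a support by two such balls, and arranging
components in strings that satisfy an induction axiom. A sentence detecting
dimension one separates the two cases, as it will here.

We too derive finiteness from compactness, but we obtain the compact set from
the group element that defines the support. Let $V=\supp^e v$, let $K$ and
$K'$ be disjoint compact sets, and let $g\in\GG$. Then
\[
 \{x:g(x)\in K\text{ and }g(v(x))\in K'\}
\]
is compact and contains no fixed point of $v$. So it lies in $V$ and meets
only finitely many components of $V$. If $\dim M\geq2$ and $K,K'$ have
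interior, then $g$ can be chosen so that this set meets any given finite
family of components, since only finitely many points need to be moved. In
dimension one we use instead that a linear order is finite when all its
nonempty subsets have a first and a last element.

Ball containment, the two-ball construction and the strings are then all
unnecessary. So is the separate treatment of exponentiation in
\cite[Section 3.4]{KdlN}, because the device that gives multiplication also
records the trajectory of a word. Beyond elementary topology and G\"odel
coding, we quote only Rubin's expressibility theorem, which is also the
starting point of \cite{KdlN}.

\subsection{Organization of the paper}
Section~\ref{sec:cells} sets up the objects to be counted.
Theorem~\ref{thm:arith} is proved in Section~\ref{sec:arith}, and
Theorem~\ref{thm:member} in Section~\ref{sec:member}.

\section{Supports and their cells}\label{sec:cells}

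Fix an action in $\LD$. Restriction to $\Int M$ is faithful. Intersecting with
$\Int M$ identifies the extended supports of the two actions equivariantly,
and in dimension one it also matches their components. We may therefore assume
from now on that $\partial M=\varnothing$. In particular, if $\dim M=1$ then
$M$ is $\R$ or $S^1$.

\subsection{Moving finitely many points}
The following argument is standard; compare \cite[Lemma 7.4.1]{Banyaga} and
\cite[Lemma 2.6]{KdlN}.

\begin{lem}\label{lem:move}
\leavevmode
\begin{enumerate}
\item If $O$ is open and connected, every $\GG[O]$-orbit in $O$ is dense
in $O$.
\item Let $x_1,\ldots,x_n$ be distinct points and let $U_1,\ldots,U_n$ be
nonempty open sets. If $\dim M\geq2$, some $g\in\GG$ has $g(x_i)\in U_i$ for
all $i$. If $\dim M=1$, the same is true after renumbering the $x_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The closure of an orbit in $O$ contains the closure in $O$ of the orbit of
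each of its points. By local density it is open, so it is all of $O$.

(2) Let $\dim M\geq2$, and suppose that $g(x_i)\in U_i$ for $i<k$. The set
$O=M\setminus\{g(x_i):i<k\}$ is connected, contains $g(x_k)$ and meets $U_k$.
By (1), following $g$ by an element of $\GG[O]$ takes care of $x_k$ as well.

If $\dim M=1$, shrink the $U_i$ to disjoint intervals which lie, together with
the $x_i$, in the interior $J=(a,b)$ of a compact arc. Number both lists in
increasing order. Run the same induction within $\GG[J]$, using $O=J$ at the
first step and $O=(g(x_{k-1}),b)$ afterwards. This interval contains $U_k$,
and it contains $g(x_k)$ because $g$ is increasing on $J$.
\end{proof}

\subsection{Cells and finite selections}
For $V\in\DD$, the group $\GG[V]$ permutes the components of $V$. A
\emph{cell} of $V$ is the union of the components in one orbit. We will not
need to know whether a cell can be disconnected. The cells are open and
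$\GG[V]$-invariant, and they partition $V$. If $Q\subseteq V$ is also in
$\DD$, then $\GG[Q]\leq\GG[V]$, so each cell of $Q$ lies in a cell of $V$.
For an open set $S$, put
\[
 |S|_V=\text{the number of cells of $V$ that meet $S$}\ \in\N\cup\{\infty\}.
\]

\begin{lem}\label{lem:select}
Let $x_1,\ldots,x_n$ be distinct points of an open set $O$. There are
$A,V\in\DD$ with $\{x_1,\ldots,x_n\}\subseteq A\subseteq V\subseteq O$, such
that the $x_i$ lie in different cells of $V$ and $A$ meets no other cell. In
particular, $\DD$ is a base for the topology of $M$.
\end{lem}

\begin{proof}
Choose disjoint closed coordinate balls $B_i\subseteq O$ centered at the
$x_i$, and elements $v_i\in\GG[\Int B_i]$ moving $x_i$. The set
$V=\supp^e(v_1\cdots v_n)$ contains the $x_i$ and lies in
$\bigcup_i\Int B_i$. An element of $\GG[V]$ permutes the $B_i$ and fixes their
boundaries, so it preserves each of them. Hence the $x_i$ lie in different
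cells. To obtain $A$, repeat the construction with $O$ replaced by the union
of these $n$ cells.
\end{proof}

\subsection{Expressibility}
The next result is due to Rubin \cite{Rubin}. An explicit formula, with a
short proof, is given in \cite[Proposition 2.1]{BEM}.

\begin{thm}[Rubin]\label{thm:rubin}
A single formula in the variables $f,h$ expresses $h\in G[\supp^e f]$ in every
group $G$ of homeomorphisms of a Hausdorff space such that $G[U]\neq1$ for all
nonempty open $U$.
\end{thm}

This applies to $\GG$. The condition $h\in\GG[\supp^e f]$ is equivalent to
$\supp^e h\subseteq\supp^e f$, and $g(\supp^e f)=\supp^e(gfg^{-1})$. Thus a
group formula may quantify over $\DD$ and refer to inclusion, to the action on
$\DD$, and to the subgroups $\GG[V]$ for $V\in\DD$. Every formula below is the
same for all actions in $\LD$.

An open set $S$ depending on some variables is \emph{definable} if
``$U\subseteq S$'' is a first-order condition on $U\in\DD$ and those
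variables. Members of $\DD$ are definable, as are $M$ and finite intersections
and $\GG$-translates of definable open sets. Since $\DD$ is a base, the
statements $S\subseteq S'$, $S=S'$ and $S\cap S'\neq\varnothing$ are
first-order for definable $S$ and $S'$.

\begin{lem}\label{lem:cells}
The cells of members of $\DD$ are definable open sets, and formulae may
quantify over them. The union of a definable collection of cells of $V$ is
definable.
\end{lem}

\begin{proof}
Call $U,U'\subseteq V$ in $\DD$ \emph{linked} if $g(U)$ meets $U'$ for some
$g\in\GG[V]$. Linked sets meet a common cell, since cells are invariant.
Conversely, if $U$ and $U'$ meet a common cell, then $U'$ and some
$\GG[V]$-translate of $U$ meet a common component of $V$. They are then linked
by Lemma~\ref{lem:move}(1).

So a nonempty $U\subseteq V$ in $\DD$ lies in one cell if and only if any two
nonempty members of $\DD$ inside $U$ are linked. We use such a $U$ as a name
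for that cell, and every cell has a name. The cell contains $U'\in\DD$ if and
only if $U'\subseteq V$ and every nonempty member of $\DD$ inside $U'$ is
linked to $U$. Finally, $U'$ lies in the union of a collection of cells if and
only if $U'\subseteq V$ and every cell meeting $U'$ is in the collection.
\end{proof}

\section{Interpreting arithmetic in locally dense groups}\label{sec:arith}

\subsection{A certificate of finiteness}
In this subsection $a,v\in\GG$, $A=\supp^e a$ and $V=\supp^e v$. The
conditions in the next two lemmas are first-order by
Section~\ref{sec:cells}.

\begin{lem}\label{lem:high}
Suppose that $\dim M\geq2$. Then $|A|_V$ is finite if and only if:
\begin{itemize}
\item[$(\mathrm F_2)$] for all nonempty $U,U'\in\DD$ there is $g\in\GG$ such
that every cell of $V$ meeting $A$ also meets $g^{-1}(U)\cap(gv)^{-1}(U')$.
\end{itemize}
\end{lem}

\begin{proof}
Assume $(\mathrm F_2)$, and apply it to sets $U,U'$ with disjoint compact
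closures. The compact set $g^{-1}(\cl U)\cap(gv)^{-1}(\cl U')$ contains no
fixed point of $v$, so it lies in $V$. The cells are open and partition $V$,
so only finitely many of them meet this set. Hence $|A|_V$ is finite.

Conversely, let $C_1,\ldots,C_n$ be the cells meeting $A$. The points of $C_i$
moved by $v$ form a nonempty open set. We can therefore choose $x_i\in C_i$,
one after another, so that the $2n$ points $x_i,v(x_i)$ are distinct. By
Lemma~\ref{lem:move}(2), some $g$ sends every $x_i$ into $U$ and every
$v(x_i)$ into $U'$.
\end{proof}

\begin{lem}\label{lem:one}
Suppose that $\dim M=1$, and that $V$ lies in a cell $I$ of some $O\in\DD$
with $O\neq M$. Then $|A|_V$ is finite if and only if:
\begin{itemize}
\item[$(\mathrm F_1)$] whenever $B\in\DD$ and at least three cells of $V$ meet
both $A$ and $B$, there are two of them, $C'$ and $C''$, such that all the
others meet $\supp^e g$ for every $g\in\GG[O]$ with
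$g(C')\cap C''\neq\varnothing$.
\end{itemize}
\end{lem}

\begin{proof}
As $O$ is regular open, its complement contains an interval. The elements of
$\GG[O]$ therefore preserve orientation, and they map each component of $O$
increasingly onto itself. The same holds for $V$. So $I$ is an open interval,
and the cells of $V$ are its components, which are linearly ordered
subintervals of $I$.

Let $C,C',C''$ be distinct cells of $V$. If $C$ is between $C'$ and $C''$, an
increasing homeomorphism of $I$ that sends a point of $C'$ into $C''$ moves
every point of $C$. If not, then $C'$ and $C''$ lie in an open subinterval of
$I$ disjoint from $C$. In that case Lemma~\ref{lem:move}(1) gives an element
of $\GG[O]$ that is the identity on $C$ and sends a point of $C'$ into $C''$.

Thus $(\mathrm F_1)$ says that the cells meeting both $A$ and $B$, if there
are at least three, include a first and a last. This holds when $|A|_V$ is
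finite. Otherwise there is a strictly monotone infinite sequence of cells
meeting $A$. Component selection gives a $B$ meeting exactly these cells, and
$(\mathrm F_1)$ fails.
\end{proof}

Let $\delta$ be the sentence saying that for all nonempty
$U_1,\ldots,U_4\in\DD$, there is $g\in\GG$ such that
$g(U_1),g(U_2),g(U_3),g(U_4)$ meet $U_1,U_3,U_2,U_4$ respectively. It holds
when $\dim M\geq2$, by Lemma~\ref{lem:move}(2). It fails when $\dim M=1$: take
the $U_i$ in four consecutive disjoint intervals, and recall that a
homeomorphism preserves or reverses the linear or cyclic order.

Call $(a,v)\in\GG^2$ a \emph{code} if one of the following holds:
\begin{itemize}
\item $\delta$ and $(\mathrm F_2)$;
\item $\neg\delta$, and $V$ lies in a cell of some $O\in\DD$ with $O\neq M$
for which $(\mathrm F_1)$ holds.
\end{itemize}
This is one parameter-free formula. The \emph{value} of the code is $|A|_V$,
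which is finite by the two lemmas. Every $n\in\N$ is the value of a code:
apply Lemma~\ref{lem:select} to $n$ points inside a cell of a nonempty
$O\in\DD$ with $O\neq M$.

\subsection{Comparison and the arithmetic operations}
Let $S,S'$ be definable open sets and let $V,V'\in\DD$. Write
$(S,V)\preceq(S',V')$ for the first-order statement that there are $g\in\GG$
and $T\in\DD$ such that:
\begin{enumerate}
\item[(i)] $T$ meets every cell of $V$ that meets $S$;
\item[(ii)] $g(T)\subseteq S'\cap V'$;
\item[(iii)] for each cell $C'$ of $V'$, the set $T\cap g^{-1}(C')$ meets at
most one cell of $V$.
\end{enumerate}

\begin{lem}\label{lem:compare}
If $(S,V)\preceq(S',V')$, then $|S|_V\leq|S'|_{V'}$. The converse holds when
$|S|_V$ is finite.
\end{lem}

\begin{proof}
For each cell $C$ of $V$ meeting $S$, choose $x\in T\cap C$ and assign to $C$
the cell of $V'$ containing $g(x)$. That cell meets $S'$ by (ii), and the
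assignment is injective by (iii).

Conversely, let $C_1,\ldots,C_n$ be the cells of $V$ meeting $S$, and choose
$x_i\in C_i$. Let $C'_1,\ldots,C'_n$ be distinct cells of $V'$ meeting $S'$.
After renumbering, Lemma~\ref{lem:move}(2) gives $g$ with
$g(x_i)\in C'_i\cap S'$. By Lemma~\ref{lem:select}, some $T\in\DD$ contains
the $x_i$ and lies in $\bigcup_i\bigl(C_i\cap g^{-1}(C'_i\cap S')\bigr)$.
These $g$ and $T$ satisfy (i)--(iii).
\end{proof}

Now let $V,P,Q\in\DD$ with $Q\subseteq V$. Define the \emph{weight} of a cell
$C$ of $V$ to be
\[
 \nu(C)=|P\cap C|_Q.
\]

\begin{lem}\label{lem:weights}
We have $|P|_Q=\sum_C\nu(C)$. Given $V$, every finitely supported function
from the cells of $V$ to $\N$ is the weight function of some $P$ and $Q$.
\end{lem}

\begin{proof}
Each cell of $Q$ lies in one cell of $V$, which gives the sum. To realize a
function $\nu$, choose $\nu(C)$ points in each cell $C$, and apply
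Lemma~\ref{lem:select} to all these points to obtain
$P\subseteq Q\subseteq V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Take the codes as the domain, and identify two codes when their pairs $(A,V)$
are related by $\preceq$ in both directions. By Lemma~\ref{lem:compare},
taking values is a bijection from the quotient onto $\N$ which carries
$\preceq$ to $\leq$. The order defines $0$ and $1$.

For any definable open set $S$, the relation $|S|_V=n$ is now first-order. By
Lemma~\ref{lem:compare}, it holds exactly when $(S,V)$ is related by $\preceq$
in both directions to a code for $n$. In particular, formulae may refer to
weights. Lemmas~\ref{lem:select} and~\ref{lem:weights} then give the following
definitions, in which $Q\subseteq V$ is understood.
\begin{itemize}
\item $\ell=m+n$ if and only if there are $V,P,Q\in\DD$ with $|P|_Q=\ell$,
such that two distinct cells of $V$ have weights $m$ and $n$, and all other
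cells have weight $0$.
\item $\ell=mn$ if and only if there are $A,V,P,Q\in\DD$ with $|P|_Q=\ell$ and
$|A|_V=m$, such that the cells of $V$ meeting $A$ have weight $n$, and all
other cells have weight $0$.
\end{itemize}
None of these formulae has parameters or depends on the action.
\end{proof}

\section{Word evaluation and the membership predicate}\label{sec:member}

\subsection{Evaluating words}
We use the weight of a cell to record the times at which a trajectory visits
it. Given $V,T,P,Q\in\DD$ with $Q\subseteq V$, and given $i\in\N$, let
\[
 Y_i=T\cap\bigcup\{C:\nu(C)\text{ is finite and its $i$th binary digit is }1\},
\]
where $C$ ranges over the cells of $V$. Binary digits are arithmetical, so
$Y_i$ is a definable open set in the variables $i,V,T,P,Q$.

Fix $r$, and let $w$ be a coded word of length $m\geq0$. Substituting
$\underline g=(g_1,\ldots,g_r)$ writes $w(\underline g)$ as $s_m\cdots s_1$,
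with each $s_i$ among the $g_j^{\pm1}$. The length and the $i$th letter of $w$
are arithmetical, so $s_i$ is definable from $w,i,\underline g$ by a
disjunction of $2r$ cases. Let $\Eval_r(w,\underline g,h)$ be the formula
saying that, for all $V,T,P,Q$ as above,
\begin{equation}\label{eq:eval}
 \bigl[\,s_i(Y_{i-1})=Y_i\text{ for }1\leq i\leq m\,\bigr]
 \quad\Longrightarrow\quad h(Y_0)=Y_m.
\end{equation}

\begin{lem}\label{lem:eval}
$\Eval_r(w,\underline g,h)$ holds if and only if $h=w(\underline g)$.
\end{lem}

\begin{proof}
Put $w_0=1$ and $w_i=s_i\cdots s_1$. If $h=w_m$, then \eqref{eq:eval} is
clear. Suppose that $h\neq w_m$.

The sets $\{z:w_i(z)=w_j(z)\}$ are closed, so their boundaries are nowhere
dense. Choose $x$ outside these finitely many boundaries, with
$h(x)\neq w_m(x)$. Then $w_i$ and $w_j$ agree near $x$ whenever they agree at
$x$. By Lemma~\ref{lem:select}, there is $V\in\DD$ containing the distinct
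points among $w_0(x),\ldots,w_m(x)$ in distinct cells. Let $C_i$ be the cell
containing $w_i(x)$. Choose a neighborhood $Y=\supp^e y$ of $x$ in $\DD$ so
small that
\[
 w_i(Y)\subseteq C_i,\qquad
 w_i|_Y=w_j|_Y\ \text{ if }C_i=C_j,\qquad
 h(Y)\cap w_m(Y)=\varnothing.
\]

The element $y_i=w_iyw_i^{-1}$ has extended support $w_i(Y)$ and depends only
on the cell $C_i$. Multiply these elements, taking one factor for each of the
distinct cells, and let $T$ be the extended support of the product. The
product agrees with $y_i$ on the open set $C_i$, so $T\cap C_i=w_i(Y)$.

By Lemma~\ref{lem:weights}, we can choose $P$ and $Q$ so that each cell $C$
has weight $\sum_{i:\,C_i=C}2^i$. Then $Y_i=w_i(Y)$ for $0\leq i\leq m$. The
hypothesis of \eqref{eq:eval} holds and its conclusion fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
Word evaluation is Lemma~\ref{lem:eval}. The interpreted arithmetic is
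standard, so the formula
\[
 \Member_r(h,\underline g):\qquad\exists w\ \Eval_r(w,\underline g,h)
\]
defines $h\in\langle\underline g\rangle$. A code for the $n$th power of a
letter is an arithmetical function of $n$. Hence $\Eval_1$ defines the
relation $h=f^n$, and with it $f^n(U)=V$.
\end{proof}

\subsection{Finite generation}
The deduction of \cite[Theorem 1.3]{KdlN} from the membership predicate now
applies throughout $\LD$.

\begin{cor}
If a group with an action in $\LD$ is elementarily equivalent to a finitely
generated group, then it is finitely generated.
\end{cor}

\begin{proof}
Let $\GG\equiv H$, where $H$ is generated by $r$ elements. For each literal
word $u$, the sentence
$\forall\underline g\ \Member_r(u(\underline g),\underline g)$ holds in $\GG$,
and hence in $H$. So $H$ satisfies
$\exists\underline g\,\forall h\ \Member_r(h,\underline g)$. In $\GG$, this
sentence says that $r$ elements generate the group.
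\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
T.~Alt{\i}nel and A.~Muranov, \emph{Interpr\'etation de l'arithm\'etique dans
certains groupes de permutations affines par morceaux d'un intervalle},
J. Inst. Math. Jussieu \textbf{8} (2009), 623--652.

\bibitem{Banyaga}
A.~Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer,
Dordrecht, 1997.

\bibitem{BT}
V.~Bardakov and V.~Tolstykh, \emph{Interpreting the arithmetic in Thompson's
group $F$}, 2007, arXiv:math/0701748.

\bibitem{BEM}
J.~Belk, L.~Elliott, and F.~Matucci, \emph{A short proof of Rubin's theorem},
Israel J. Math. (2025), arXiv:2203.05930.

\bibitem{KKdlN1}
S.-h.~Kim, T.~Koberda, and J.~de la Nuez Gonz\'alez, \emph{First order
rigidity of homeomorphism groups of manifolds}, Commun. Am. Math. Soc.
\textbf{5} (2025), 144--194.

\bibitem{KKdlN2}
S.-h.~Kim, T.~Koberda, and J.~de la Nuez Gonz\'alez, \emph{Elementary
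equivalence and diffeomorphism groups of smooth manifolds}, 2025,
arXiv:2507.07427.

\bibitem{KdlN}
T.~Koberda and J.~de la Nuez Gonz\'alez, \emph{Locally approximating groups of
homeomorphisms of manifolds}, arXiv:2410.16108, version of October 7, 2026.

\bibitem{Lasserre}
C.~Lasserre, \emph{R.~J.~Thompson's groups $F$ and $T$ are bi-interpretable
with the ring of the integers}, J. Symbolic Logic \textbf{79} (2014),
693--711.

\bibitem{Rubin}
M.~Rubin, \emph{Locally moving groups and reconstruction problems}, Ordered
groups and infinite permutation groups, Math. Appl., vol.~354, Kluwer,
Dordrecht, 1996, pp.~121--157.

\end{thebibliography}
\end{document}
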